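\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\def\Re{\operatorname{Re}}
\def\eps{\varepsilon}
\def\wdt{\widetilde}

\title[Invariant metrics near non-semipositive points]
{A short proof of the estimates for invariant metrics near
non-semipositive boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided estimate of Dieu, Nikolov and Thomas
for invariant metrics near a non-semipositive boundary point. It uses one
explicit plurisubharmonic function and one family of quadratic discs, with no
model domains and no changes of coordinates.
\end{abstract}

\maketitle

\section{Growth of the Sibony metric and of related metrics}
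\label{growth}

Let $D$ be a domain in $\C^n$, $z\in D$ and $X\in\C^n$. Write $\D$ for the
unit disc and $\LL_u(z;X)=\sum u_{z_j\bar z_k}(z)X_j\overline{X_k}$ for the
Levi form of a function $u$. The Kobayashi--Royden and Sibony metrics are
\begin{align*}
K_D(z;X)&=\inf\{1/t:\ t>0,\ \exists\varphi\in\OO(t\D,D),\
\varphi(0)=z,\ \varphi'(0)=X\},\\
S_D(z;X)&=\sup_u\LL_u(z;X)^{1/2},
\end{align*}
where $u:D\to[0,1]$ vanishes at $z$, is $\mathcal C^2$-smooth near $z$, and
has plurisubharmonic logarithm. The {\it indicatrix} of a metric $M_D$ at $z$
is the set $\{X:M_D(z;X)<1\}$. The convex hull of the indicatrix of $K_D$
defines the Kobayashi--Buseman metric $\widehat K_D$. Its envelope of
holomorphy, which is the smallest pseudoconvex balanced domain containing it,
defines the metric $\wdt K_D$ introduced in \cite{DNT}. The Minkowski function
of a pseudoconvex balanced domain is plurisubharmonic, so
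\begin{equation}\label{psh}
\wdt K_D(z;\cdot)\ \mbox{ is plurisubharmonic on }\C^n.
\end{equation}

The Azukawa metric $A_D$ has pseudoconvex indicatrices and satisfies
$S_D\le A_D\le K_D$; see \cite{JP} for all these standard facts. Also,
$S_D(z;\cdot)$ is a seminorm, being a supremum of seminorms. Comparing
indicatrices, we get
\begin{equation}\label{order}
S_D\le M_D\le\wdt K_D\le K_D\quad\mbox{for }M_D\in\{A_D,\widehat K_D\}.
\end{equation}

A point $a\in\partial D$ is called {\it non-semipositive} if $\partial D$ is
$\mathcal C^2$-smooth near $a$ and the Levi form at $a$ of a defining function
is negative on some complex tangent vector. Put
$d(z)=\operatorname{dist}(z,\partial D)$ and
$\langle X,Y\rangle=\sum X_j\overline{Y_j}$. Real gradients are regarded as
vectors of $\C^n$.

On the inner normal at such a point, and in the normal direction, $K_D$ grows
like $d^{-3/4}$ (Krantz \cite{Kra}) and $S_D$ like $d^{-1/2}$ (Forn\ae ss and
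Lee \cite{FL}). Dieu, Nikolov and Thomas \cite[Proposition 1]{DNT} obtained
the following estimate for all nearby points and all directions. The aim of
this note is to simplify its proof.

\begin{proposition}\label{main}
Let $a$ be a non-semipositive boundary point of a bounded domain
$D\subset\C^n$. Then
$$
S_D(z;X)\asymp\wdt K_D(z;X)\asymp
\frac{|\langle\nabla d(z),X\rangle|}{d(z)^{1/2}}+|X|
$$
for $z\in D$ near $a$ and $X\in\C^n$, with constants independent of $z$ and
$X$. In view of \eqref{order}, the same is true of $A_D$ and $\widehat K_D$.
\end{proposition}

The proof in \cite{DNT} estimates $\wdt K$ on a model domain, and takes from
\cite{FL} both a model estimate for $S$ and a localization principle. It then
compares $D$ with models from inside and from outside, by changes of
coordinates which have to be uniform in the boundary point. The later
estimates for these metrics in \cite{NT1,NT2} are also proved on models.

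We work in $D$ itself. For the lower bound, a single gluing on the ball of
radius $d(z)^{1/2}$ about $z$ replaces the model estimate, the localization
and the passage between them. For the upper bound, the point is that a defining
function is {\it strictly concave} along one quadratic disc through $a$. This
is an open condition, so it holds along all nearby discs. Uniformity in $z$ is
then automatic, and there are no error terms to absorb.
\smallskip

\noindent{\bf Remark.} Several ingredients come from earlier work. Gluing to
a power with exponent $2+\eps$ goes back to \cite{FL}; see also
\cite[Lemma 8]{NT1}. Edigarian and Nikolov \cite[Section 7]{EN} bound the
pluricomplex Green function from below by linearizing $d$ at the pole and
gluing across a sphere centered there. Our lower bound is a version of this for
the Sibony metric, where smoothness at the pole is required. The quadratic
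correction of a disc is the classical one of E.~E.~Levi. Discs similar to those
of Proposition \ref{discs} appear in \cite[Section 3]{EN}, where they are
controlled by expansions with error terms. Finally, our use of the maximum
principle is the Hartogs figure argument of \cite[Proposition 5]{DNT}, written
for the Minkowski function. No result of these papers is assumed below.

\section{Proof of Proposition \ref{main}}
\label{proof1}

Let $r=-d$ on $D$ and $r=d$ off $D$. The signed distance to a
$\mathcal C^2$-smooth hypersurface is $\mathcal C^2$-smooth near it, with
gradient of length one \cite{KP}. So we may fix a ball $U$ centered at $a$ on
which $r$ is $\mathcal C^2$-smooth with bounded second derivatives. Then
$D\cap U=\{z\in U:r(z)<0\}$, and $N_z=\nabla r(z)$ is a continuous field of
unit vectors on $U$. The real differential of $r$ at $z$ is
$X\mapsto\Re\langle X,N_z\rangle$. By hypothesis there is $v\in\C^n$ with
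$$
\langle v,N_a\rangle=0,\qquad\LL_r(a;v)=-2.
$$

We need two statements, one for each bound. They are proved in
Section \ref{proof2}.

\begin{proposition}\label{glue}
Let $D\subset\C^n$ be any domain of diameter $R<\infty$, $z\in D$ and
$0<\rho\le R$. If $f$ is holomorphic on $D\cap\B(z,\rho)$, $|f|\le1$ and
$f(z)=0$, then
$$
3R^2S_D(z;X)^2\ge|X|^2+\rho^2|f'(z)X|^2,\quad X\in\C^n.
$$
\end{proposition}

\begin{proposition}\label{discs}
With $a$, $U$ and $v$ as above, there is $\eta\in(0,1)$ such that
$K_D(z;Y)\le1/\eta$ whenever $z\in D\cap U$ and
$$
|z-a|\le\eta,\qquad|Y-v|\le2\eta,\qquad|\langle Y,N_z\rangle|\le d(z)^{1/2}.
$$
\end{proposition}

\noindent{\it Proof of Proposition \ref{main}.}
Let $z\in D$ be close to $a$, and put
$$
\delta=d(z),\qquad\|X\|_z=\delta^{-1/2}|\langle X,N_z\rangle|+|X|.
$$
Since $N_z=-\nabla d(z)$ and $S_D\le\wdt K_D$, it suffices to show that
$S_D(z;X)\gtrsim\|X\|_z$ and $\wdt K_D(z;X)\lesssim\|X\|_z$.
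\smallskip

{\it Lower bound.} Take $\rho=\delta^{1/2}$. For $z$ close to $a$ we have
$\rho\le\operatorname{diam}D$ and $\B(z,\rho)\subset U$. By Taylor's formula,
with $C$ independent of $z$,
$$
0>r(w)\ge-\delta+\Re\langle w-z,N_z\rangle-C\delta,\quad
w\in D\cap\B(z,\rho).
$$
Hence Proposition \ref{glue} applies to
$$
f(w)=c\left(e^{\langle w-z,N_z\rangle/\delta}-1\right),
\qquad c=(e^{C+1}+1)^{-1}.
$$
As $\rho|f'(z)X|=c\delta^{-1/2}|\langle X,N_z\rangle|$, it gives
$S_D(z;X)\gtrsim\|X\|_z$.
\smallskip

{\it Upper bound.} The vector $v_z=v-\langle v,N_z\rangle N_z$ is orthogonal
to $N_z$ and tends to $v$ as $z\to a$. So we may assume that $|z-a|\le\eta$
and $|v_z-v|\le\eta$. If $\|X\|_z=\eta$ and $|\lambda|=1$, then
$Y=v_z+\bar\lambda X$ satisfies the conditions of Proposition \ref{discs}. By
\eqref{psh} and the maximum principle,
$$
\wdt K_D(z;X)\le\sup_{|\lambda|=1}\wdt K_D(z;X+\lambda v_z)
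\le\sup_{|\lambda|=1}K_D(z;v_z+\bar\lambda X)\le1/\eta.
$$
By homogeneity, $\wdt K_D(z;X)\le\eta^{-2}\|X\|_z$ for all $X$.\qed

\section{Proof of Propositions \ref{glue} and \ref{discs}}
\label{proof2}

\noindent{\it Proof of Proposition \ref{glue}.}
Assume that $z=0$ and write $B=\B(0,\rho)$. For $\eps>0$ the functions
$$
u_1(w)=|w|^2+\rho^2|f(w)|^2,\qquad u_2(w)=3\rho^{-\eps}|w|^{2+\eps}
$$
have plurisubharmonic logarithms on $D\cap B$ and $\C^n$, respectively. Set
$$
u=\max\{u_1,u_2\}\ \mbox{ on }D\cap B,\qquad u=u_2\ \mbox{ on }D\setminus B.
$$
We have $u_1\le2\rho^2$ on $D\cap B$, while $u_2=3\rho^2$ on $\partial B$.
Thus $u=u_2$ near $D\cap\partial B$, and $\log u$ is plurisubharmonic on $D$.
Near $0$ we have $u_2\le|w|^2\le u_1$, so $u=u_1$ is smooth there, and
$u(0)=0$. Finally, $u\le3R^2(R/\rho)^\eps$ on $D$. By the definition of $S_D$,
$$
3R^2(R/\rho)^\eps S_D(0;X)^2\ge\LL_{u_1}(0;X)=|X|^2+\rho^2|f'(0)X|^2.
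$$
Now let $\eps\to0$.\qed
\medskip

\noindent{\it Proof of Proposition \ref{discs}.}
Put $q=\sum r_{z_jz_k}(a)v_jv_k$ and
$$
\varphi_{z,Y}(\zeta)=z+\zeta Y-q\zeta^2N_a,\qquad
g_{z,Y}=r\circ\varphi_{z,Y}.
$$
Taylor's formula for $r$ at $a$ gives
$$
g_{a,v}(\zeta)=-\Re(q\zeta^2)+\Re(q\zeta^2)+\LL_r(a;v)|\zeta|^2+o(|\zeta|^2)
=-2|\zeta|^2+o(|\zeta|^2).
$$
So the real Hessian of $g_{a,v}$ at $0$ is $-4I$. Since $r$ is
$\mathcal C^2$-smooth, the real Hessian of $g_{z,Y}$ at $\zeta$ depends
continuously on $(z,Y,\zeta)$. Choose $\eta\in(0,1)$ so that
$\varphi_{z,Y}(\zeta)\in U$ and this Hessian is at most $-2I$ whenever
$|z-a|\le\eta$, $|Y-v|\le2\eta$ and $|\zeta|\le\eta$. For $z$ and $Y$ as in
the statement, $\delta=d(z)$ and $|\zeta|\le\eta$, it follows that
$$
g_{z,Y}(\zeta)\le r(z)+\Re\langle\zeta Y,N_z\rangle-|\zeta|^2
\le-\delta+\delta^{1/2}|\zeta|-|\zeta|^2\le-\tfrac34\delta<0.
$$
Thus $\varphi_{z,Y}(\eta\D)\subset D$. As $\varphi_{z,Y}(0)=z$ and
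$\varphi_{z,Y}'(0)=Y$, we conclude that $K_D(z;Y)\le1/\eta$.\qed

\begin{thebibliography}{9}

\bibitem{DNT} N. Q. Dieu, N. Nikolov, P. J. Thomas, {\it Estimates for
invariant metrics near non-semipositive boundary points}, J. Geom. Anal. 23
(2013), 598--610; arXiv:1006.2803 (statements are numbered as in the preprint).

\bibitem{EN} A. Edigarian, N. Nikolov, {\it Lempert and pluricomplex Green
functions near non-semipositive boundary points}, arXiv:2611.15261.

\bibitem{FL} J. E. Forn\ae ss, L. Lee, {\it Kobayashi, Carath\'eodory and
Sibony metrics}, Complex Var. Elliptic Equ. 54 (2009), 293--301.

\bibitem{JP} M. Jarnicki, P. Pflug, {\it Invariant distances and metrics in
complex analysis}, 2nd extended ed., De Gruyter, Berlin, 2013.

\bibitem{Kra} S. G. Krantz, {\it The boundary behavior of the Kobayashi
metric}, Rocky Mountain J. Math. 22 (1992), 227--233.

\bibitem{KP} S. G. Krantz, H. R. Parks, {\it Distance to $C^k$ hypersurfaces},
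J. Differential Equations 40 (1981), 116--120.

\bibitem{NT1} N. Nikolov, P. J. Thomas, {\it Growth of Sibony metric and
Bergman kernel for domains with low regularity}, arXiv:2005.04479.

\bibitem{NT2} N. Nikolov, P. J. Thomas, {\it Invariant metrics of model domains
near pseudoconcave points}, arXiv:2605.01972.

\end{thebibliography}

\end{document}
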